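\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Lelong's theorem for arbitrary holomorphic families of germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a formal power series in $n$ variables converges if it converges along a nonpluripolar set of members of a holomorphic family of germs of generic rank $n$. The family is otherwise arbitrary, and the rank condition is necessary. The same conclusion holds on irreducible singular germs. This extends theorems of Lelong and of Fridman and Ma, and strengthens the convergence theorems of Gabrielov and of Eakin and Harris. Holomorphic dependence on the parameter is essential: the theorem fails for $C^\infty$ families, and a divergent series in two variables can converge on a compact family of discs whose union has interior points.
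\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A formal power series that converges on every complex line through the origin is convergent. This formal counterpart of Hartogs' theorem raises two questions: how many lines are needed, and what can replace the lines? The following two results are our starting point.

\smallskip
\emph{Lelong's theorem} \cite{Le}. If $g(x,sx)$ converges for all $s$ in a set of positive capacity, then $g(x,y)$ converges.

\smallskip
\emph{The Fridman--Ma theorem} \cite[Theorem 1.1]{FM}. Let $\sigma,\tau$ be integers, and let $h(x)$ be a convergent series with $h(0)=0$ and $\tau h\ne\sigma xh'$. If $g(s^\sigma x,s^\tau h(x))$ converges for all $s$ in a closed subset of $\CC\setminus\{0\}$ of positive capacity, then $g(x,y)$ converges.

\smallskip
Fridman and Ma left the case of more variables for later study. Convergence along lines has been investigated by Abhyankar and Moh \cite{AM}, Sathaye \cite{Sa}, Levenberg and Molzon \cite{LM}, Ma and Neelon \cite{MN}, and Chen and Ma \cite{CM}. Neelon \cite{Ne} treated certain families of polynomial maps, and Cho \cite{Ch} the orbits of certain diagonal vector fields. Fridman, Ma and Neelon \cite{FMN} treated the hypersurfaces $y=sb_1(x)t+b_2(x)t^2+\cdots$. All of this work uses a polynomial structure, which makes an inequality of Bernstein--Walsh type available; see also \cite{PM,Ri}. For general holomorphic maps there is the theorem of Gabrielov \cite{Ga} and of Eakin and Harris \cite{EH}: if $F$ has generic rank $n$ and $g\circ F$ converges, then $g$ converges. Applied to a family, it requires convergence for an open set of parameters.

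We prove a theorem that needs neither a polynomial structure nor an open set. Let $\Phi_s:(\CC^m,0)\to(\CC^n,0)$ be germs depending holomorphically on $s$, and suppose that $(s,x)\mapsto\Phi_s(x)$ has generic rank $n$. If $g\circ\Phi_s$ converges for a nonpluripolar set of $s$, then $g$ converges. If the rank is smaller, even convergence for all $s$ is not enough (Theorem~\ref{T1}). Theorem~\ref{T2} is the version for singular spaces. The Fridman--Ma theorem in all dimensions is a special case (Corollary~\ref{Dil}). Section~2 gives consequences in the style of Bochnak \cite{Bo} and Siciak \cite{Si}.

The difficulty is that the coefficients of $g\circ\Phi_s$ are only holomorphic in $s$. For such series convergence does not propagate in general: $\sum s^{p^2}t^p$ is a convergent series in $t$ exactly when $|s|\le1$. We show that a divergent $g$ would produce arbitrarily many coefficients with widely separated rates of growth. Such functions satisfy no algebraic relation of moderate degree. After a change of parameter, however, all the coefficients lie in one finitely generated algebra, and this is a contradiction.

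One might hope to discard the parameter space and assume only that the curves fill a large set; compare Sadullaev's work \cite{Sd} on formal series along families of curves. If convergence along a curve means convergence of the composed power series, as it does here, this is false, even when the union has interior points (Example~\ref{E2}). The theorem also fails for families that depend only smoothly on $s$ (Example~\ref{E3}).

\section{On the convergence of a power series in $n$ variables}

We write $\CC[[z]]$ and $\CC\{z\}$ for the formal and the convergent power series in $z=(z_1,\dots,z_n)$. Pluripolar means locally pluripolar.

Let $S$ be a connected complex manifold of positive dimension. A \emph{holomorphic family of germs} in $\CC^n$ is a holomorphic map $\Phi$ from a connected neighborhood of $S\times\{0\}$ in $S\times\CC^m$ to $\CC^n$, with $\Phi(s,0)=0$. Put $\Phi_s=\Phi(s,\cdot)$, and let $\rank\Phi$ be the maximal rank of the differential of $\Phi$ in all the variables $(s,x)$. For $g\in\CC[[z]]$ let
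$$\Conv_\Phi(g)=\{s\in S: g\circ\Phi_s\in\CC\{x\}\}.$$
The coefficients of $g\circ\Phi_s$ are holomorphic in $s$, so this set is a countable union of compact sets.

Our main results are the following.

\begin{Theorem}\label{T1}
For a holomorphic family of germs $\Phi$ in $\CC^n$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\rank\Phi=n$.
\item[(b)] Every $g\in\CC[[z]]$ for which $\Conv_\Phi(g)$ is not pluripolar is convergent.
\item[(c)] Every $g\in\CC[[z]]$ for which $\Conv_\Phi(g)=S$ is convergent.
\end{enumerate}
If $\rank\Phi=n=\dim S+m$, then a set $E\subset S$ lies in $\Conv_\Phi(g)$ for some divergent $g$ if and only if $E$ lies in a countable union of compact pluripolar sets.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $X\subset(\CC^n,0)$ be an irreducible analytic germ of positive dimension, with ideal $I\subset\CC\{z\}$. Let $\Phi$ be a holomorphic family of germs with values in $X$ and $\rank\Phi=\dim X$. If $g\in\CC[[z]]$ and $\Conv_\Phi(g)$ is not pluripolar, then $g$ converges on $X$, that is, $g\in\CC\{z\}+I\,\CC[[z]]$.
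\end{Theorem}

The proofs require some notation and three auxiliary results. Let $B_R$ be the closed ball of radius $R$ about $0$ in $\CC^d$, and let $\|f\|_R=\sup_{B_R}|f|$. A function is holomorphic on a compact set if it is holomorphic near it. For a formal series $u=\sum u_q(s)t^q$ with coefficients holomorphic on a set $K$, and for $p\ge1$, put
$$N_K(u,p)=\log\max\Big(1,\ \max_{q\le p}\,\sup_K|u_q|\Big),\qquad N_R=N_{B_R}.$$
Constants $C$ may change from line to line, but never depend on $p$.

We shall often use the following estimate. Let the $u_q$ be holomorphic on an open set $V$, and let $K$ be compact. Let $w(s,t)$ and $\eta(s,t)$ be holomorphic on $K\times\{0\}$, with $w(K,0)\subset V$ and $\eta(s,0)\equiv0$. Then $\tilde u=\sum u_q(w(s,t))\eta(s,t)^q$, expanded in powers of $t$, satisfies
\begin{equation}\label{sub}
N_K(\tilde u,p)\le N_V(u,p)+Cp.
\end{equation}
Indeed, only the terms with $q\le p$ matter. Choose $r_0\le1$ so that $w\in V$ and $|\eta|\le1$ on $K\times\{|t|\le r_0\}$, and apply the Cauchy estimates to the sum of these terms.

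The first lemma is a form of Tougeron's implicit function theorem \cite{To}.

\begin{Lemma}\label{L1}
Let $F(s,t)$ be a holomorphic germ at $0\in\CC^d\times\CC$ with values in $\CC^n$. Suppose that some $n\times n$ minor of $\partial F/\partial s$ equals $t^\kappa e(s,t)$ with $e(0,0)\ne0$. Then there is a holomorphic germ $\psi(s,t,b)$ at $0\in\CC^d\times\CC\times\CC^n$ such that
$$F\big(s+t^{\kappa+1}\psi(s,t,b),\,t\big)=F(s,t)+t^{2\kappa+1}b.$$
\end{Lemma}

\begin{proof}
Let $T$ be the submatrix in question and $T^\sharp$ its adjugate. We move only the corresponding $n$ coordinates of $s$. By Taylor's formula the equation reads
$$t^{\kappa+1}T\psi+t^{2\kappa+2}Q(s,t,\psi)=t^{2\kappa+1}b,$$
with $Q$ holomorphic. For $t\ne0$ this is equivalent to $e\psi+tT^\sharp Q=T^\sharp b$. The implicit function theorem solves the last equation near the origin.
\end{proof}

The second lemma is a quantitative version of the principle, familiar from Borel's work on entire functions, that functions of very different growth are independent. Its proof uses the Beurling--Nevanlinna theorem \cite[\S4.5]{Ra}: if $w\le0$ is subharmonic in the unit disc and $\inf_{|\zeta|=r}w\le-1$ for $0\le r<1$, then
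$$w(\zeta)\le-\frac2\pi\arcsin\frac{1-|\zeta|}{1+|\zeta|}.$$
In particular $w(\zeta)\le-1/5$ for $|\zeta|\le1/2$.

\begin{Lemma}\label{L2}
Let $0<\delta<1$ and $\theta=\log(6/5)/\log(6/\delta)$. Let $D\ge1$ be an integer and $x_0\ge1$. Suppose that $v_1,\dots,v_J$ are holomorphic on $B_6$, and that for $1\le j\le J$ there are numbers $x_j,H_j$ with
$$\|v_j\|_6\le e^{x_j},\quad \|v_j\|_1=e^{H_j},\quad \|v_j\|_\delta\le e^{H_j/2},\quad H_j\ge300\,\theta^{-1}D^2x_{j-1}.$$
Then the monomials $v_1^{i_1}\cdots v_J^{i_J}$ with $0\le i_1,\dots,i_J\le D$ are linearly independent.
\end{Lemma}

\begin{proof}
For a polynomial $Q$ let $|Q|$ be the sum of the moduli of its coefficients. Put $K_j=3Dx_j/\theta$. We prove by induction on $j$ the following claim: if $Q(X_1,\dots,X_j)$ has degree at most $D$ in each variable and $|Q|=1$, then $f=Q(v_1,\dots,v_j)$ satisfies
\begin{equation}\label{ind}
e^{-K_j}\le\|f\|_\delta\le\|f\|_6\le e^{2Dx_j}\le e^{K_j}.
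\end{equation}
This is trivial for $j=0$. The upper bound holds for all $j$, because $x_i\ge H_i\ge2x_{i-1}$.

For the lower bound write $v=v_j$, $H=H_j$, $K=K_{j-1}$, and $\Delta=H/(4D+4)$. Then
$$K\ge3D,\qquad x_j\ge H\ge100DK,\qquad \Delta\ge12K.$$
Write $Q=\sum_{k=0}^DQ_kX_j^k$ and $c_k=|Q_k|$, so that $\sum c_k=1$. The function $h\mapsto\max_k(\log c_k+kh)$ has at most $D$ corners. Hence $[H/2,H]$ contains an interval of length $2\Delta$ on which a single index $i$ attains the maximum. At the midpoint $h$ of this interval,
$$c_ke^{kh}\le e^{-\Delta}c_ie^{ih}\quad(k\ne i),\qquad c_ie^{ih}\ge\max_kc_k\ge\frac1{D+1}.$$
Let $q=Q_i(v_1,\dots,v_{j-1})/c_i$. By the induction hypothesis, $\|q\|_\delta\ge e^{-K}$, and $|Q_k(v_1,\dots,v_{j-1})|\le c_ke^K$ on $B_6$ for every $k$. Isolating the $i$th term of $f$, we get
\begin{equation}\label{level}
|q|\le\eta:=(D+1)\|f\|_5+De^{K-\Delta}\qquad\text{on }B_5\cap\{|v|=e^h\}.
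\end{equation}

We show that $\eta\ge e^{-9K}$. We may assume $\eta<e^K$. In the interior of $B_5$ define
$$w=\max(\log|q|,\log\eta)\ \text{ where }|v|<e^h,\qquad w=\log\eta\ \text{ elsewhere}.$$
By \eqref{level}, $w$ is continuous and plurisubharmonic, and $w\le K$. Choose $s^*\in B_1$ with $|v(s^*)|=e^H$. Given $s\in B_\delta$, consider the open disc of radius $4$ about $s^*$ in the complex line through $s^*$ and $s$. By the maximum principle, each circle about $s^*$ in this disc contains a point where $|v|\ge e^H$, and there $w=\log\eta$. Also $|s-s^*|\le2$ and $|v(s)|<e^h$. The Beurling--Nevanlinna theorem, applied to $(w-K)/(K-\log\eta)$, gives
$$\log|q(s)|\le w(s)\le\tfrac45K+\tfrac15\log\eta.$$
Since $\|q\|_\delta\ge e^{-K}$, we obtain $\eta\ge e^{-9K}$.

Now $De^{K-\Delta}\le\frac12e^{-9K}$, so
$$\|f\|_5\ge\frac{e^{-9K}}{2D+2}\ge e^{-10K}\ge e^{-x_j}.$$
The three circles inequality $\|f\|_5\le\|f\|_\delta^\theta\|f\|_6^{1-\theta}$ yields $\theta\log\|f\|_\delta\ge-x_j-2Dx_j$. This proves \eqref{ind}, and with it the lemma.
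\end{proof}

The next statement takes the place of the Bernstein--Walsh inequality.

\begin{Proposition}\label{P}
Let $\phi_1,\dots,\phi_M$ be holomorphic on $B_6$, and let $c\ge1$ and $\ell\ge2$ be integers. Let $U=\sum U_q(s)t^q$, where $U_q$ is a polynomial of degree at most $cq$ in $\phi_1,\dots,\phi_M$. Suppose that for every $\eps>0$ there are $\delta\in(0,1)$ and $C$ such that, for all $p\ge1$,
\begin{align}
N_6(U,p)&\le N_\delta(U,\ell p)+Cp,\label{A}\\
N_\delta(U,p)&\le\eps N_1(U,p)+Cp.\label{B}
\end{align}
Then $N_6(U,p)=O(p)$.
\end{Proposition}

\begin{proof}
Write $N_R(p)=N_R(U,p)$. Put $J=M+1$, $\Lambda=\ell^{2MJ+1}$, and $\eps=1/(2\Lambda)$. Take the corresponding $\delta$, and fix $C\ge1$ so large that \eqref{B} holds and
$$N_6(p)\le\eps N_1(\ell p)+Cp\qquad(p\ge1).$$
Suppose that $N_6(p_0)\ge2Cp_0$ for some $p_0$, and let $p_i=\ell^ip_0$. Since $\Lambda\ge2\ell$, induction on $i\ge0$ gives
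\begin{equation}\label{grow}
N_6(p_{i+1})\ge N_1(p_{i+1})\ge\Lambda N_6(p_i)\ge4Cp_{i+1}.
\end{equation}

Let $k$ be a large integer, and set $x_j=N_6(p_{jk})$ and $H_j=N_1(p_{jk})$. For $1\le j\le J$ choose $v_j$ among the $U_q$ with $q\le p_{jk}$ so that $\|v_j\|_1=e^{H_j}$. Then $\|v_j\|_6\le e^{x_j}$. By \eqref{B} and \eqref{grow},
$$\log\|v_j\|_\delta\le\eps H_j+Cp_{jk}\le H_j/2,\qquad H_j\ge\Lambda^kx_{j-1}.$$
Let $D=(cJp_{Jk})^M$. Then $D^2=(cJp_0)^{2M}\ell^{2MJk}$, so $\Lambda^k\ge300\,\theta^{-1}D^2$ when $k$ is large. Lemma~\ref{L2} now provides $(D+1)^{M+1}$ linearly independent monomials in $v_1,\dots,v_J$.

These monomials are polynomials of degree at most $cJp_{Jk}D$ in $\phi_1,\dots,\phi_M$. They therefore lie in a space of dimension at most
$$(cJp_{Jk}D+1)^M\le D(D+1)^M.$$
This contradiction shows that $N_6(p)<2Cp$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
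Clearly (b) implies (c). The divergent series needed for the implication from (c) to (a), and for the ``if'' part of the last assertion, are constructed in Example~\ref{E1}. The ``only if'' part follows from (b). It remains to prove that (a) implies (b). Let $g=\sum g_\alpha z^\alpha$, and suppose that $E=\Conv_\Phi(g)$ is not pluripolar. We may assume $g(0)=0$.

\emph{Step 1: reduction to curves and choice of a base point.} Restrict $s$ to a small coordinate ball in which $E$ is not pluripolar. Consider $\Phi(s,t\xi)$, with $\xi$ in the open unit ball of $\CC^m$. The product of $E$ with this ball is not pluripolar. Renaming $(s,\xi)$ as $s$, we obtain a holomorphic map $F(s,t)$, defined for $s$ in a domain $\Omega\subset\CC^d$ and small $t\in\CC$, with $F(s,0)=0$.

By (a), some $n\times n$ minor of $\partial F/\partial s$ equals $t^\kappa e(s,t)$, where $\kappa\ge1$ and $e(\cdot,0)\not\equiv0$. The series
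$$u=g\circ F=\sum u_q(s)t^q$$
converges for a nonpluripolar set of $s$. Hence, for some $C_0\ge1$, the set
$$E_0=\{s\in\Omega:|u_q(s)|\le C_0^q\text{ for all }q\}$$
is not pluripolar.

For each open ball $V\Subset\Omega$ with rational center and radius, let $\omega_V$ be the supremum of the plurisubharmonic functions on $V$ that are at most $1$ on $V$ and at most $0$ on $E_0\cap V$. By the Bedford--Taylor theorem on negligible sets \cite{BT}, $\omega_V$ equals its upper semicontinuous regularization $\omega_V^*$ outside a pluripolar set. Choose $s_0\in E_0$ outside these countably many sets and with $e(s_0,0)\ne0$. Translate $s_0$ to $0$.

Then $\omega_V^*(0)=0$ whenever $0\in V$. For $q\le p$, the definition of $\omega_V$ gives $\log|u_q|\le\omega_VN_V(u,p)+p\log C_0$ on $V$. Consequently, for every $R$ with $B_R\subset\Omega$ and every $\eps>0$, all sufficiently small $\delta$ satisfy
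\begin{equation}\label{two}
N_{2\delta}(u,p)\le\eps N_R(u,p)+p\log C_0\qquad(p\ge1).
\end{equation}

\emph{Step 2: a change of parameter.} Let $\ell=2\kappa+1$, and let $\pi(s,t)$ be the Taylor polynomial of $F$ in $t$ of degree $\ell$. Thus $\pi=F+t^\ell b(s,t)$ with $b(s,0)=0$. Lemma~\ref{L1} gives a holomorphic germ $\Psi$ with
$$F(\Psi(s,t),t)=\pi(s,t),\qquad\Psi(s,0)=s.$$
The map $(s,t)\mapsto(\Psi(s,t),t)$ is invertible near the origin. After a dilation of $s$, we may assume that this map, its inverse, $F$ and $\pi$ are holomorphic on $B_6\times\{0\}$.

Put $U=g\circ\pi=\sum U_q(s)t^q$. Each $U_q$ is a polynomial of degree at most $q$ in the $n\ell$ coefficients of $\pi$. Since $U(s,t)=u(\Psi(s,t),t)$, estimate \eqref{sub} gives, for $R<R'\le6$,
\begin{equation}\label{comp}
N_R(U,p)\le N_{R'}(u,p)+Cp,\qquad N_R(u,p)\le N_{R'}(U,p)+Cp.
\end{equation}
Together with \eqref{two} for $R=1/2$, this proves \eqref{B}.

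\emph{Step 3: recovery of the coefficients of $g$.} Let
$$A(p)=\log\max\Big(1,\max_{|\alpha|\le p}|g_\alpha|\Big).$$
Lemma~\ref{L1} with $s=0$ gives the formal identity
$$g\big(F(0,t)+t^\ell b\big)=u\big(t^{\kappa+1}\psi(0,t,b),\,t\big).$$
By Taylor's formula, the coefficient of $b^\alpha t^{\ell|\alpha|}$ on the left is $g_\alpha$. On the right, the first argument of $u$ vanishes at $t=0$. Apply \eqref{sub} with $b$ in a small closed polydisc, then the Cauchy estimates in $b$, and then \eqref{comp}. For every $\delta\in(0,1)$ we get
\begin{equation}\label{rec}
A(p)\le N_{\delta/2}(u,\ell p)+C_\delta p\le N_\delta(U,\ell p)+C'_\delta p.
\end{equation}
Note that $\ell$ does not depend on $\delta$.

The Cauchy estimates, applied to the Taylor polynomial of $g$ of degree $p$ composed with $\pi$, give $N_6(U,p)\le A(p)+Cp$. So \eqref{A} holds. Proposition~\ref{P} gives $N_6(U,p)=O(p)$, and then \eqref{rec} gives $A(p)=O(p)$. Thus $g$ converges.
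\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $r=\dim X$. We use the following theorem of Gabrielov (\cite[Theorem 5.5]{Ga}; see also \cite{Iz,BCR}): if $F$ is a holomorphic germ of generic rank $r$ from a manifold to $(X,0)$ and $g\circ F$ converges, then $g\in\CC\{z\}+I\,\CC[[z]]$.

Define $F(s,t)$ and $u=g\circ F$ as in Step 1. It suffices to show that $u$ converges in $(s,t)$ near one point $(s_0,0)$. We do so by verifying the hypotheses of Proposition~\ref{P}.

\emph{The base point.} Choose linear coordinates $z=(z',z'')\in\CC^r\times\CC^{n-r}$ in which the projection $z'$ is finite on $X$. Each coordinate $y$ of $z''$ satisfies on $X$ its minimal equation $W(z',y)=0$, with $W\in\CC\{z'\}[y]$ and $W_y=\partial W/\partial y\notin I$. Since $\partial F/\partial s$ has generic rank $r$, the map $F$ does not take values in a proper analytic subgerm of $X$. Hence $W_y\circ F\not\equiv0$. Likewise, for $F'=z'\circ F$, some $r\times r$ minor of $\partial F'/\partial s$ equals $t^\kappa e(s,t)$ with $e(\cdot,0)\not\equiv0$.

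By Hironaka's theorem there is a proper modification $\chi:Y\to X$ such that $Y$ is smooth and $\chi^{-1}(0)$ is a finite union of compact connected smooth hypersurfaces. The map $\tilde F=\chi^{-1}\circ F$ is meromorphic, so it is holomorphic outside an analytic set of codimension at least two.

Choose $s_0=0$ as in Step 1, avoiding finitely many further proper analytic subsets of $\Omega$. We can thus arrange that, near the origin, $\tilde F$ is holomorphic and each $W_y\circ F$ is a power of $t$ times a unit. Apply Step 2 to $F'$, and put $\pi=F(\Psi(s,t),t)$ and $U=g\circ\pi$. Then $\pi'=z'\circ\pi$ is a polynomial in $t$. After a dilation of $s$, all of this holds near $B_6\times\{0\}$. Estimates \eqref{comp} and \eqref{B} follow as before.

\emph{The degree bound.} This is the argument of Eisenstein's theorem. Let $y(s,t)=\sum y_j(s)t^j$ be one of the last $n-r$ components of $\pi$. Write $W_y(\pi',y)=t^\mu(e_0(s)+O(t))$, where $e_0$ has no zeros. Split $y=y^0+t^\mu\nu$, where
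$$y^0=\sum_{j\le\mu}y_jt^j,\qquad \nu=\sum_{j\ge1}\nu_jt^j.$$
Expand $W(\pi',y^0+t^\mu\nu)=0$ in powers of $\nu$ and divide by $t^{2\mu}e_0$. The result is an equation
$$\nu=\sum_{k\ge0}\sum_{i\ge0}b_{ki}(s)\,t^i\nu^k,\qquad b_{00}=b_{10}=0.$$
Here $b_{ki}$ is a polynomial in $y_1,\dots,y_\mu$, $1/e_0$ and the coefficients of $\pi'$. Its degree is at most $i+c-1$, where $c=2\mu+2$.

By induction, $\nu_j$ is a polynomial of degree at most $c(2j-1)$ in the same functions. Indeed, $\nu_j$ is a sum of terms $b_{ki}\nu_{j_1}\cdots\nu_{j_k}$ with $i+j_1+\dots+j_k=j$, in which $i\ge1$ or $k\ge2$. All the indices $j_1,\dots,j_k$ are less than $j$, and the degree of such a term is at most
$$i+c-1+c(2j-2i-k)\le c(2j-1).$$
It follows that the $U_q$ are polynomials of degree $O(q)$ in a fixed finite set of functions holomorphic on $B_6$.

\emph{Estimate \eqref{A}.} We use a compactness argument of the kind introduced by Siegel for meromorphic functions on compact manifolds. The map $\tilde F(\cdot,0)$ takes values in one component $Z$ of $\chi^{-1}(0)$. Take finitely many charts $(\zeta,\eta)$ of $Y$ in which $Z=\{\eta=0\}$, each defined near $\{|\zeta|\le3,\ \eta=0\}$. Choose them so that the sets $\{|\zeta|<1,\ \eta=0\}$ cover $Z$ and the first chart is centered at $\tilde F(0,0)$.

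Since $\chi$ vanishes on $Z$, in the $i$th chart $g\circ\chi$ is a series $G^i=\sum G^i_q(\zeta)\eta^q$ with holomorphic coefficients. Put $a(p)=\max_iN_3(G^i,p)$. Estimate \eqref{sub}, applied on finitely many compact pieces, gives
\begin{equation}\label{charts}
N_6(U,p)\le a(p)+Cp,\qquad a(p)\le\max_iN_1(G^i,p)+Cp.
\end{equation}
Suppose that the open unit balls of charts $i$ and $j$ meet. Apply \eqref{sub} on a small ball in the overlap, and then the two-constants theorem in $\{|\zeta|<3\}$. For some $\theta\in(0,1)$ we get
$$N_1(G^j,p)\le\theta N_1(G^i,p)+(1-\theta)a(p)+Cp.$$
Since $Z$ is connected, this holds for $i=1$ and every $j$, with a smaller $\theta$. By \eqref{charts}, there is therefore a constant $C_1$ with
$$a(p)\le N_1(G^1,p)+C_1p.$$

Define $A(p)$ as in Step 3, now using the Taylor coefficients of $G^1$ at the origin. Fix an integer $L\ge1$ with $3^{-L}e^{C_1}\le1/2$. For $q\le p$, split $G_q^1$ into its Taylor polynomial of degree $Lp$ and the remainder. This gives
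$$e^{N_1(G^1,p)}\le C^pe^{A((L+1)p)}+3^{-Lp}e^{a(p)}.$$
The last two displays imply
\begin{equation}\label{jet}
a(p)\le A((L+1)p)+Cp.
\end{equation}

By the chain rule, the minor of $\partial\tilde F/\partial s$ corresponding to $t^\kappa e$ divides $t^\kappa e$. So it is $t^{\tilde\kappa}$ times a unit. Step 3, applied to $\tilde F$ and $G^1$ in the first chart, gives
$$A(p)\le N_\delta(U,(2\tilde\kappa+1)p)+C_\delta p$$
for every $\delta\in(0,1)$. With \eqref{charts} and \eqref{jet}, this proves \eqref{A} for $\ell=(2\tilde\kappa+1)(L+1)$.

Proposition~\ref{P} now shows that $U$, and hence $u$, converges near the origin.
\end{proof}

We return to dilations. For $\sigma\in\ZZ^n$ and $s\in\CC\setminus\{0\}$ write $s\cdot z=(s^{\sigma_1}z_1,\dots,s^{\sigma_n}z_n)$.

\begin{Corollary}\label{Dil}
Let $h=(h_1,\dots,h_n)\in\CC[[x_1,\dots,x_m]]^n$ with $h(0)=0$. Assume that the matrix with columns
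$$(\sigma_ih_i)_{i\le n},\quad \partial h/\partial x_1,\quad\dots,\quad\partial h/\partial x_m$$
has a nonzero $n\times n$ minor. Assume also that $h$ converges or that all $\sigma_i$ are positive. If $g\in\CC[[z]]$ and $g(s\cdot h(x))$ converges for all $s$ in a nonpolar set $E\subset\CC\setminus\{0\}$, then $g$ converges.
\end{Corollary}

\begin{proof}
If $h$ converges, apply Theorem~\ref{T1} to $\Phi(s,x)=s\cdot h(x)$.

Suppose that all $\sigma_i$ are positive, and assume $g(0)=0$. Write $g(s\cdot z)=\sum s^qg_q(z)$, with polynomials $g_q$. We first argue as in \cite{FM}. The coefficient of $x^\beta$ in $g(s\cdot h)$ is a polynomial in $s$ of degree at most $|\beta|\max\sigma_i$. These polynomials are bounded by $C^{|\beta|}$ on some nonpolar compact set. By the Bernstein--Walsh inequality, every $f_q=g_q\circ h$ converges.

The series $g_q(z)-f_q(x)$ generate a finitely generated ideal of $\CC\{x,z\}$, and $z=h(x)$ is a formal zero of it. Artin's approximation theorem \cite{Ar} gives a convergent zero $\tilde h$ that agrees with $h$ to any prescribed order. If the order is high, $\tilde h$ satisfies the rank condition. Since $g(s\cdot\tilde h)=\sum s^qf_q=g(s\cdot h)$, the first case applies.
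\end{proof}

For a graph $y=h(x_1,\dots,x_m)$ with weights $(\sigma_1,\dots,\sigma_m,\tau)$, the rank condition reads $\tau h\ne\sum\sigma_ix_i\,\partial h/\partial x_i$. The case of $m=1$ and convergent $h$ is the Fridman--Ma theorem.

\section{Analytic functions in $\RR^n$}

As in \cite[Section 2]{FM}, passing to Taylor series gives results about smooth functions.

\begin{Theorem}\label{R}
Let $S\subset\RR^d$ be a domain. Let $\Phi$ be a real analytic map of generic rank $n$ from a connected neighborhood of $S\times\{0\}$ in $S\times\RR^m$ to $\RR^n$, with $\Phi(s,0)=0$. Let $E\subset S$ be nonpluripolar in $\CC^d$, for instance of positive Lebesgue measure in $\RR^d$. Suppose that $f$ is $C^\infty$ near $0\in\RR^n$, and that $f\circ\Phi_s$ is analytic near $0$ for each $s\in E$. Then the Taylor series of $f$ at $0$ converges to an analytic function $\tilde f$, and $f\circ\Phi_s=\tilde f\circ\Phi_s$ near $0$ for each $s\in E$.
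\end{Theorem}

\begin{proof}
Complexifying $\Phi$ gives a holomorphic family of germs of rank $n$. Let $g$ be the Taylor series of $f$. Then $g\circ\Phi_s$ is the Taylor series of $f\circ\Phi_s$, so it converges for $s\in E$. By Theorem~\ref{T1}, $g$ converges. For $s\in E$, the analytic germs $f\circ\Phi_s$ and $\tilde f\circ\Phi_s$ have the same Taylor series.
\end{proof}

\begin{Corollary}
Let $n\ge2$, and let $\gamma:(-1,1)\to\RR^n$ be a nonconstant analytic curve with $\gamma(0)=0$. Let $f$ be $C^\infty$ on a ball about $0$ that contains the curve. If $f(R\gamma(t))$ is analytic on $(-1,1)$ for every $R\in SO(n)$, then $f$ is analytic near $0$.
\end{Corollary}

\begin{proof}
The image of $(R,t)\mapsto R\gamma(t)$ contains a ball, so this map has generic rank $n$. By Theorem~\ref{R}, applied in a chart of $SO(n)$, the Taylor series of $f$ converges to some $\tilde f$ on a ball $B$ about $0$. Choose $t_0>0$ with $\gamma([0,t_0])\subset B$. For each $R$, the analytic functions $f(R\gamma(t))$ and $\tilde f(R\gamma(t))$ have the same Taylor series at $0$, so they agree on $[0,t_0]$. The arcs $R\gamma([0,t_0])$ cover a neighborhood of $0$.
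\end{proof}

\section{Examples}

The first example completes the proof of Theorem~\ref{T1}. The other two show that holomorphic dependence on the parameter cannot be omitted.

\begin{Example}\label{E1}
We adapt the classical construction for lines \cite{Le,LM}. Let $L_1\subset L_2\subset\cdots$ be a compact exhaustion of the domain of $\Phi$. There are two cases.
\begin{enumerate}
\item[(i)] If $\rank\Phi<n$, put $E=S$ and $K_j=\Phi(L_j)$.
\item[(ii)] If $n=\dim S+m$ and $E$ lies in an increasing union of compact pluripolar sets $E_j$, put $K_j=\Phi(L_j\cap(E_j\times\CC^m))$.
\end{enumerate}
The compact sets $K_j$ are pluripolar. Indeed, the image of the set where $d\Phi$ has rank less than $n$ lies in countably many submanifolds of dimension less than $n$. Off this set, in case (ii), $\Phi$ is locally biholomorphic.

The polynomial extremal function of a compact pluripolar set is unbounded on every open set \cite[Chapter 5]{Kl}. So there are polynomials $P_j$ of degree $d_j\ge1$ with $|P_j|\le1$ on $K_j$ and $\sup|P_j|\ge j^{d_j}$ on the unit polydisc. Taking powers, we may assume $d_{j+1}>2d_j$. Let
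$$g=\sum_jz_1^{d_j}P_j(z).$$
The summands have no monomials in common. The $j$th has degree $2d_j$ and has a coefficient of modulus at least $j^{d_j}(d_j+1)^{-n}$. Thus $g$ diverges.

If $s\in E$, then $\Phi_s$ maps a fixed neighborhood of $0$ into $K_j\cap\{|z_1|\le1/2\}$ for all large $j$. Hence $g\circ\Phi_s$ converges.
\end{Example}

\begin{Example}\label{E2}
\emph{There are a divergent series $g(x,y)$ and a compact family $\mathcal H$ of functions $h$, holomorphic on the closed unit disc with $h(0)=0$, such that:}
\begin{enumerate}
\item[(i)] \emph{each series $g(x,h(x))$ converges in the unit disc, and its sum is bounded by $1$;}
\item[(ii)] \emph{the graphs cover the set $\{1/2\le|x|\le1,\ |y|\le8|x|\}$.}
\end{enumerate}

We begin with a general construction. Let $\rho_j=2^{-j-1}$ for $j\ge1$. Let $\mathcal H$ be a uniformly bounded family of holomorphic maps $h$ from the closed unit disc to $\CC^{n-1}$, with $h(0)=0$. Suppose that for each $j$ there is a nonzero polynomial $P_j(y)$ with
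\begin{equation}\label{slice}
P_j(h(\rho_j))=0\qquad\text{for all }h\in\mathcal H.
\end{equation}
Choose positive integers $n_j$ with $n_{j+1}>n_j+\deg P_j$. For constants $c_j>0$, let
$$g(x,y)=\sum_{j\ge1}c_j\,\frac{y_1^{n_j}P_j(y)}{x-\rho_j}\in\CC[[x,y]].$$
Different summands involve different monomials in $y$. So for each $j$, the coefficient of some $y^\alpha$ in $g$ is a nonzero multiple of $1/(x-\rho_j)$. Since $\rho_j\to0$, the series $g$ diverges.

On the other hand, by \eqref{slice}, each summand becomes holomorphic on the closed unit disc when we substitute $y=h(x)$. If $c_j$ is small, the maximum principle bounds the result by $2^{-j}$ for all $h\in\mathcal H$. The sum of these functions is holomorphic in the disc and bounded by $1$, and its Taylor series is $g(x,h(x))$.

Now take $n=2$. Let $\mathcal H$ consist of all functions
$$h=\sum_{j\ge1}a_j\omega_j,\qquad\omega_j(x)=x\prod_{i<j}\frac{x-\rho_i}{2},$$
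where the $a_j$ are Gaussian integers with $|a_j|\le9$. These series converge uniformly in $|x|\le3/2$ and in $(a_j)$, so $\mathcal H$ is compact. Since $\omega_k(\rho_j)=0$ for $k>j$, the values $h(\rho_j)$ form a finite set. Hence \eqref{slice} holds, and (i) follows.

For (ii), fix $x$ with $1/2\le|x|\le1$. Then $|\omega_j(x)|\le8|\omega_{j+1}(x)|$. If $|y|\le8|\omega_j(x)|$, a Gaussian integer $a_j$ nearest to $y/\omega_j(x)$ satisfies
$$|a_j|\le9,\qquad|y-a_j\omega_j(x)|\le|\omega_j(x)|\le8|\omega_{j+1}(x)|.$$
Starting with $j=1$ and iterating, we write any $y$ with $|y|\le8|x|$ as $h(x)$ for some $h\in\mathcal H$.
\end{Example}

\begin{Example}\label{E3}
\emph{There is a $C^\infty$ map $\Phi:\CC^2\times\{|t|<2\}\to\CC^3$, holomorphic in $t$ and with $\Phi(s,t)=(t,ts)+O(t^2)$, such that some divergent series converges along $\Phi_s$ for all $s$ in a nonpluripolar compact set.}

By a theorem of Diederich and Forn\ae ss \cite{DF}, there is a $C^\infty$ embedding $\gamma:[-2,2]\to\CC^2$ for which $E=\gamma([-1,1])$ is not pluripolar. With $\rho_j$ as above, choose polynomial maps $\gamma_j:\RR\to\CC^2$ such that
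$$\|\gamma_j-\gamma\|_{C^j[-2,2]}\le2^{-j}\prod_{i\le j}(1+2/\rho_i)^{-1}.$$
Put
$$w(\lambda,t)=\gamma_1(\lambda)+\sum_{j\ge1}\big(\gamma_{j+1}(\lambda)-\gamma_j(\lambda)\big)\prod_{i\le j}(1-t/\rho_i).$$
This map is smooth on $[-2,2]\times\{|t|<2\}$ and holomorphic in $t$, and $w(\lambda,0)=\gamma(\lambda)$.

Each $w(\cdot,\rho_j)$ is a polynomial map, so its image lies in an algebraic curve. The family of maps $h(t)=tw(\lambda,t)$, $|\lambda|\le1$, therefore satisfies \eqref{slice}. The construction in Example~\ref{E2} gives a divergent series that converges along all their graphs.

Finally, take a smooth function $\lambda:\CC^2\to[-2,2]$ that equals $\gamma^{-1}$ on $E$, and set
$$\Phi(s,t)=\Big(t,\ t\big(s+w(\lambda(s),t)-\gamma(\lambda(s))\big)\Big).$$
For $s\in E$, the curve $\Phi_s$ is one of these graphs.
\end{Example}

\noindent\textbf{Remark.} Theorem~\ref{T1} determines exactly which sets of parameters force convergence when $\dim S+m=n$, as in \cite{Le,FM,FMN}. When $\dim S+m>n$, some pluripolar sets may force convergence too, for example submanifolds of $S$ over which the rank is still $n$. We do not have a complete description in that case.

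\end{document}
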